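# Scaling Limit for the Crossover from Mean-Field Critical Behavior in a Lattice-Gas Model of CO Oxidation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of CO oxidation models indicate that mean-field criticality is lost when the system size $L$ becomes comparable to the CO hop rate $h$. We prove that $L/h$ is the crossover variable for a model with immobile, spatially correlated oxygen, over which CO can hop. The result holds for all sufficiently large reaction rates. As $h\to\infty$ at fixed $L/h$, the critical coverage fluctuations converge to the two-dimensional $\Phi^4$ field, with coefficients given by the $h=\infty$ model. This identifies the whole crossover function and yields the leading departure from mean-field scaling.

## I. INTRODUCTION

Catalytic surface reactions operate far from equilibrium, yet their steady states show transitions and critical points much like those of a fluid. The standard example is CO oxidation [1], where desorption of CO terminates the transition between reactive and inactive states. No Gibbs measure is available for such systems, so their connection with equilibrium critical theory must be derived from the dynamics.

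Liu, Pavlenko and Evans [2] found numerically that this critical point is Ising-like at small CO hop rate $h$. It is of mean-field (MF) type in the "hybrid" model with $h=\infty$ (see also Ref. [3]). By analogy with long-range Ising models [4], they proposed $L/h$ as the crossover variable, and they supported it by a data collapse.

On the rigorous side, rapid stirring is known to produce reaction-diffusion equations [5]. The two-dimensional Kac–Ising model converges to $\Phi^4_2$ [6], but it has long-range interactions and detailed balance. For short-range reaction-diffusion models, non-Gaussian critical fluctuations of the total density were obtained for one stirred species in one dimension [7,8]. Ref. [8] lists convergence of the full field to $\Phi^4$ as an open problem.

Here we derive the $\Phi^4_2$ limit for a two-species surface reaction. The particular difficulty is that oxygen is not stirred. Its correlations survive at $h=\infty$, its steady state is not known explicitly, and it gives the CO dynamics a memory. There is also no symmetry between the two phases.

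Our model differs from that of Ref. [2] in one rule: oxygen does not block CO hops. This leaves the hybrid steady states unchanged. The theorem requires three conditions on the hybrid model, which we verify for large reaction rate $k$, but not for the simulated value $k=1$.

## II. REACTION MODEL: DEFINITION AND HYBRID LIMIT

Each site $x$ of a periodic $L\times L$ square lattice has occupation numbers $\eta_x\in\{0,1\}$ for CO and $\omega_x\in\{0,1\}$ for O. There are four steps.

(i) On a site without O, CO adsorbs at rate $p$ and desorbs at rate $d$.

(ii) Two empty diagonal neighbors are filled with O at rate $q=(1-p)/2$, provided none of their six neighbors holds O.

(iii) Each nearest-neighbor CO–O pair is removed at rate $k$.

(iv) CO hops at rate $h$ to each neighboring site without CO. It does not react with an O atom beneath it.

We write $\zeta=(\eta,\omega)$. The generator is $\mathcal L=h\mathcal S+\mathcal R$, where $\mathcal S$ describes hopping.

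For $h=\infty$, oxygen sees randomly placed CO of density $u$. Its generator $\mathcal Q_u$ removes each O at rate $4ku$ and fills each allowed pair at rate $q(1-u)^2$. Put $z=q(1-u)^2/4ku$, and let $o_x(G)$ be the largest change of $G(\omega)$ under a flip at $x$. Each site belongs to four pairs, and each pair inspects eight sites. The basic coupling therefore gives

$$\|o(e^{t\mathcal Q_u}G)\|_r\le e^{-\gamma t}\|o(G)\|_r,\qquad r=1,2,\quad \gamma=4ku(1-32z).\tag{1}$$

For $z<1/32$, Eq. (1) and finite propagation speed have standard consequences [9, Ch. I]. There is a unique stationary law $\pi_u$, which is smooth in the rates. Its correlations and their derivatives decay exponentially, and

$$\partial_u\pi_u(G)=\int_0^\infty\pi_u\big((\partial_u\mathcal Q_u)e^{t\mathcal Q_u}G\big)\,dt.$$

Let $\mu_u$ be the product of $\pi_u$ and the Bernoulli$(u)$ law for $\eta$, and let $\theta=\pi_u(\omega_0)$. Then

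$$\mu_u(\mathcal LG)=0,\qquad \mu_u(\mathcal L\eta_x)=f(u):=[p(1-u)-du](1-\theta)-4ku\theta .\tag{2}$$

The equation $f=0$ is also the steady-state condition of the hybrid model of Ref. [2], with $u$ the CO density on O-free sites.

Fix $(p_c,d_c)$ and a zero $u_c$ of $f$. At this point we drop the index $u$, and write $\mu'=\partial_u\mu_u$, $Q_t=e^{t\mathcal Q}$ and $\xi=\eta-u_c$. Expanding the rates in $\xi$ gives

$$\mathcal R\xi_x=a_x-\beta_x\xi_x,\qquad \mathcal RG=\mathcal QG+\sum_y\xi_y\mathcal R_yG+\sum_{\{y,y'\}}\xi_y\xi_{y'}\mathcal R_{yy'}G .\tag{3}$$

The last sum runs over diagonal pairs, the local operators $\mathcal R_y,\mathcal R_{yy'}$ involve only $\omega$, and

$$a_x=[p(1-u_c)-du_c](1-\omega_x)-ku_c\sum_{y\sim x}\omega_y,\qquad \beta_x=(p+d)(1-\omega_x)+k\sum_{y\sim x}\omega_y .$$

Put $\bar\beta=\pi(\beta_0)$. The memory kernel is $K(t,y)=\pi(\mathcal R_yQ_ta_0)$, with sum $K(t)=\sum_yK(t,y)$. Then $f'(u_c)=\int_0^\infty K\,dt-\bar\beta$. Our conditions at $(u_c,p_c,d_c)$ are:

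* **(C1)** Mixing: $z<1/32$.
* **(C2)** Nondegenerate cusp: $f=f'=f''=0$, $f'''<0$, and $\det\partial(f,f')/\partial(p,d)\ne0$.
* **(C3)** Stability: $\int_0^\infty t|K(t)|\,dt<1$.

*These conditions hold for all large $k$.* First, stationarity gives $\theta=4zP_8$, where $P_8$ is the probability that the eight inspected sites are free of O. These sites contain eight diagonal pairs, each occupied with probability $z/2+O(z^2)$. Other pairs have probability $O(z^2)$. Hence $P_8=1-28z+O(z^2)$ and $\theta/(1-\theta)=4z-96z^2+O(z^3)$, so

$$\frac{f}{1-\theta}=p(1-u)-du-4q(1-u)^2+\frac{24q^2(1-u)^4}{ku}+O\big((ku)^{-2}\big).$$

The remainder may be differentiated, since $\theta$ is smooth in $z$. Set $u=k^{-1/3}y$ and let $k\to\infty$. This function and its first two $u$-derivatives converge, locally in $C^1(p,d,y)$, to

$$(p-4q,\quad 8q-p-d,\quad 48q^2y^{-3}-8q).$$

The limit has a nondegenerate zero at $p=d=2/3$, $y=1$. The implicit function theorem gives a cusp with $z\sim k^{-2/3}/24$, $f'''\sim-4k^{1/3}$, and determinant tending to $-3$. This proves (C1) and (C2).

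Second, $\pi(\mathcal QG)=0$ lets us eliminate the removal term from $\pi((\partial_u\mathcal Q)G)$, which is then bounded by $4q\|o(G)\|_1/u_c$. Since $\|o(a_0)\|_1=4ku_c/(1-\theta)$, we get

$$\int_0^\infty t|K|\,dt\le \frac{16kq}{(1-\theta)\gamma^2}=O(k^{-1/3}).$$

This proves (C3).

Finally, we define

$$D=\Big(1+\int_0^\infty tK\,dt\Big)^{-1},\qquad Y=D\Big(\xi_0+\int_0^\infty Q_ta_0\,dt\Big),\qquad \lambda=-\frac{Df'''(u_c)}6 .\tag{4}$$

The function $Y$ will be the slow variable, and $\mu'(Y)=1$. Let $\sigma^2>0$ be the mean under $\mu$, per site, of the sum over events (i)–(iii) of the rate times the squared jump of $\sum_xY_x$. A subscript $x$ denotes translation.

## III. CRITICAL POINT AND SCALING LIMIT

The dynamical $\Phi^4_2$ model on a torus of side $\ell$ is the limit as $r\to0$ of

$$\partial_T\phi=D\Delta\phi-\lambda(\phi^3-3C_r\phi)+m\phi+j+\sigma e^{rD\Delta}\dot{\mathcal W},\qquad C_r=\frac{\sigma^2}{8\pi D}\ln\frac1r,\tag{5}$$

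where $\dot{\mathcal W}$ is space-time white noise. Solutions exist for all times. Their law converges in total variation to the $\Phi^4_2$ measure $\nu_\ell$, exponentially fast and uniformly in the initial condition [10,11].

For smooth $g$, and for $\psi$ equal to $\xi_0$ or a centered local function of $\omega$, set

$$X_t(\psi,g)=h^{-3/2}\sum_xg(x/h)\,\psi_x(\zeta_t).$$

**Theorem.** *Assume (C1)–(C3), and fix $m,j\in\mathbb R$ and $\varkappa>0$. There are rates $(p_h,d_h)=(p_c,d_c)+O(h^{-1+\varkappa})$ such that the following holds for every $\ell>0$. Start the model from $\mu$, and let $h\to\infty$ with $L=\ell h$.*

*(a) The variables $X_{hT}(\psi,g)$ converge jointly in law to $\mu'(\psi)\int g\,\phi(T)$, where $\phi$ solves Eq. (5) with $\phi(0)=0$.*

*(b) Suppose $t_h/h\to\infty$ and $t_h$ is bounded by some power of $h$. Then $X_{t_h}(\psi,g)$ converges, in law and with all moments, to $\mu'(\psi)\int g\,\phi$ with $\phi$ distributed according to $\nu_\ell$.*

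The main step is a third-order version of the Boltzmann–Gibbs principle [12]. We write the nonlinear part of $\mathcal LY$ as a cubic polynomial in the smoothed slow field, plus a term $\mathcal L\Psi$ whose time integral is small.

### A. Notation and linearized dynamics

Put

$$\epsilon=h^{-1/2},\quad \tau=h^\kappa,\quad B=\tau^{1/100},\quad\delta=1/B,\quad\Lambda_t=(1+ht)^{-1/2},\quad P_t=e^{ht\Delta},$$

with $\Delta$ the lattice Laplacian. Exponents denoted by $C$ do not depend on $\kappa$. We fix $\kappa$ so small that every $\tau^C$ below is less than $h^{\min(\varkappa,1)/100}$.

We write $X\lesssim a$ if, for every $\kappa'>0$, each $L^n$ norm of $X$ is at most a constant times $h^{\kappa'}a$. In this section $O(a)$ has the same meaning. Such bounds survive a maximum over sites. We drop errors smaller than every power of $h$, including the effect of periodic boundaries on the constants of Sec. II.

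"Local" now means depending on sites within a distance bounded by a power of $\ln h$. By Eq. (1) and finite propagation speed, $Q_t$ preserves centered local functions. It enlarges supports by at most $\ln^3h$ and has norm $\lesssim e^{-\gamma t}$.

We split $\mathcal L=\mathcal L_c+\mathcal L'$, where $\mathcal L_c$ is the generator at the cusp. The part $\mathcal L'$ is linear in the detuning $(p-p_c,d-d_c)$, which will be $\lesssim\epsilon^2\tau^C$.

A *factor* is $\xi_0$ or a centered local function of $\omega$, with the sup norm. A *tensor* $b$ of degree $n$ assigns to each $n$-tuple $\mathbf x$ of sites, called anchors, a linear combination $b(\mathbf x)$ of formal products of $n$ factors. Its value $[b](\zeta)$ is obtained by translating each factor to its anchor, multiplying and summing. Its norm is $\|b\|=\sum_{\mathbf x}\|b(\mathbf x)\|$, with the projective norm on products. By $P_tb$ we mean the average of translates of $b$ as a whole.

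Tensors of degree one are called *linear observables*. For them we omit the brackets, and we also use $\|\psi\|_2^2=\sum_x\|\psi(x)\|^2$.

Centering the oxygen functions in Eq. (3) and sorting by degree gives

$$\mathcal L_c\psi=\mathcal A\psi+N\psi,\qquad N=N_2+N_3,$$

$$\mathcal A\xi_x=(h\Delta-\bar\beta)\xi_x+a_x,\qquad \mathcal AG=\mathcal QG+\sum_y\pi(\mathcal R_yG)\xi_y .$$

Each term of $N\psi$ has at most one O factor, and one or two CO factors at distinct sites.

Let $\langle b\rangle_s$ be the number obtained by replacing every factor by its mean under $\mu_{u_c+s}$. Let $\mathcal L^\otimes$ apply the generator to one factor at a time, and let $b^\flat$ be the sum over all deletions of one CO factor. By Eq. (2), for all $(p,d)$ near the cusp,

$$\langle\mathcal L^\otimes b\rangle_s=f(u_c+s)\,\langle b^\flat\rangle_s .\tag{6}$$

In particular $\mu'(\mathcal A\psi)=0$. The observable $\mathcal AY$ contains only CO factors, so $\langle\mathcal AY\rangle_s=0$ and $\langle NY\rangle_s=Df(u_c+s)$. If $\varrho(\psi)$ denotes the coefficient of $s^2$ in $\langle N_2\psi\rangle_s$, it follows that $\varrho(Y)=0$.

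**Lemma 1.** *Let $\psi$ be a local linear observable with $\|\psi\|\le1$ and oxygen part $G$, and let $t\lesssim h$. Then*

$$\|e^{t\mathcal A}\psi-\mu'(\psi)P_{Dt}Y\|\lesssim(1+t)^{-1}.\tag{7}$$

*Call $Q_tG$ the resting part and $\psi^{\rm mov}_t=e^{t\mathcal A}\psi-Q_tG$ the moving part. The latter has range $\lesssim\sqrt{h(1+t)}$, and*

$$\|\nabla^i\psi^{\rm mov}_t\|\lesssim\Lambda_t^i\quad(i\le2),\qquad \sup_x\|\psi^{\rm mov}_t(x)\|\lesssim\Lambda_t^2 .\tag{8}$$

*Proof.* Let $\Phi_t(x)$ be the coefficient of $\xi_x$ in $e^{t\mathcal A}\xi_0$. Its Fourier–Laplace transform is $1/E$, where

$$E=s+\varpi+\bar\beta-\hat K(s,\vartheta),\qquad\varpi=h(4-2\cos\vartheta_1-2\cos\vartheta_2).$$

The kernel $K(t,y)$ decays exponentially and is even in $y$. For bounded $\varpi$, replacing $\vartheta$ by $0$ in $\hat K$ thus costs only a constant times $\varpi/h$.

After this replacement $E=\varpi+s(1+\hat c(s))$, with $c(t)=\int_t^\infty K$. By (C3), $|\hat c|<1$ for $\operatorname{Re}s\ge0$, so $s(1+\hat c)$ is never a negative real there. The only zero in this half-plane is therefore $s=\varpi=0$.

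For small $\varpi$, this zero continues to a simple pole of $1/E$ at $-s_0$ with residue $A$. Here $s_0=D\varpi+O(\varpi^2+\varpi/h)$ and $A=D+O(\varpi)$. With a smooth cutoff $\chi$ near $\varpi=0$, shifting the contour gives

$$\hat\Phi_t=\chi Ae^{-s_0t}+(1-\chi)e^{-(\varpi+\bar\beta)t}+r_t .$$

The $i$th derivatives of $r_t$ in $\sqrt h\vartheta$ are bounded by a constant times $e^{-\gamma't}(1+\varpi)^{-1-i/2}$, for some $\gamma'>0$. Moreover, $\chi(Ae^{-s_0t}-De^{-D\varpi t})$ is $(1+t)^{-1}$ times a smooth, rapidly decaying symbol on the scale $\varpi\sim(1+t)^{-1}$. Summation by parts on dyadic shells gives $\|\Phi_t-DP_{Dt}\|_1\lesssim(1+t)^{-1}$ and the stated range.

The oxygen part of $e^{t\mathcal A}\xi_0$ is $\int_0^t\sum_x\Phi_{t-s}(x)Q_sa_x\,ds$, and

$$e^{t\mathcal A}G=Q_tG+\int_0^t\sum_y\pi(\mathcal R_yQ_sG)\,e^{(t-s)\mathcal A}\xi_y\,ds .$$

This proves Eq. (7). Duhamel's formula around $e^{-\bar\beta t}P_t$ then gives Eq. (8) with $\Lambda_t+\epsilon$ in place of $\Lambda_t$. For $t\ge\ln^2h$, use that bound on $[0,t/2]$ and Eq. (7) on $[t/2,t]$. ∎

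The next comparison is a standard one for exclusion processes; compare Ref. [13].

**Lemma 2.** *Start a fixed number of labeled stirring particles at distinct sites. At time $t\lesssim h$, their law differs from that of independent walks by $\lesssim\Lambda_t^2$ in total variation.*

*Proof.* The generators differ only at adjacent pairs, by $h$ times a mixed second difference. By negative correlation [9, Prop. VIII.1.7], a pair is adjacent at time $s$ with probability $\lesssim\Lambda_s^2$. Since $\|\nabla P_s\|_1\lesssim\Lambda_s$, Duhamel's formula gives the bound $\int_0^th\Lambda_s^2\Lambda_{t-s}^2\,ds\lesssim\Lambda_t^2$. ∎

### B. A priori bounds

Let $\mathfrak t$ be the first time at which $\max_x|P_\delta\xi(x)|>\epsilon B$. The indicator $1_t$ of the event $\mathfrak t>t-\delta$ is known at time $t-\delta$.

A *monomial* is a function $F=G\prod_{x\in A}\xi_x$. Here $A$ is nonempty and of bounded size, $|G|\le1$, and $G(\omega)$ depends on at most a power of $\ln h$ sites, located anywhere.

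**Lemma 3.** *Let $\alpha=\epsilon B$. Uniformly in $t$, in linear observables $\psi$, in monomials $F$, and in $s\le\min(\delta,t)$,*

$$1_t\,\psi(\zeta_t)\lesssim\alpha\|\psi\|+\|\psi\|_2,\qquad 1_t\,\mathbb E[F(\zeta_t)\mid\mathcal F_{t-s}]\lesssim\alpha+\Lambda_s .\tag{9}$$

*For deterministic weights $g(s)$ and monomials $F_s$,*

$$\int g(s)1_sF_s(\zeta_s)\,ds\lesssim\alpha\|g\|_{L^1}+(\epsilon+\alpha\sqrt\delta)\|g\|_{L^2}.\tag{10}$$

*Proof.* For any $\alpha\ge\epsilon B$, the second bound in Eq. (9) implies Eq. (10). To see this, telescope $F_s$ into differences of conditional expectations at dyadic lags $r$ between $1/h$ and $\delta$. The difference at lag $r$ has size $\alpha+\Lambda_r$ and zero conditional mean at lag $2r$. Burkholder's inequality on alternate time blocks bounds its integral by $\sqrt r(\alpha+\Lambda_r)\|g\|_{L^2}$. The last conditional expectation is bounded directly.

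Equation (9) is trivial for $\alpha=1$. We show that if it holds for $\alpha$, it holds for $\alpha_1=\epsilon B+\delta\alpha$. A bounded number of iterations then finishes the proof. Detuning contributes less than $\epsilon$ throughout.

*First*, let $\psi=\sum g(x)\xi_x$, and apply Duhamel's formula with $P_s$ on $[t-\delta,t]$. The initial term is at most $\epsilon B\|g\|_1$. (If $t<\delta$, start at time zero, where it is $\lesssim\|g\|_2$.) The martingale is $\lesssim\|g\|_2$, because $\int h\|\nabla P_sg\|_2^2ds\le\|g\|_2^2$. The drift $a$ is bounded by Eq. (9), and the drift $\beta\xi$ by Eq. (10). The total is $\lesssim\alpha_1\|g\|_1+\|g\|_2$.

*Second*, with $S_r=e^{rh\mathcal S}$,

$$\mathbb E[F(\zeta_t)\mid\mathcal F_{t-s}]=S_sF(\zeta_{t-s})+\int_0^s\mathbb E[\mathcal RS_rF(\zeta_{t-r})\mid\mathcal F_{t-s}]\,dr .$$

By Lemma 2, $S_sF=G\prod_{x\in A}P_s\xi(x)+O(\Lambda_s^2)$, which is $\lesssim\alpha_1+\Lambda_s$ by the first step.

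In $\mathcal RS_rF$, terms with a CO factor near the support of $G$ have weight $\lesssim\Lambda_r^2$. All others are monomials, except for $G\,P_ra$ when $|A|=1$. The integral is therefore $\lesssim\delta\alpha+\epsilon$. This proves the second bound in Eq. (9), and hence Eq. (10), for $\alpha_1$.

*Third*, let $\psi$ contain only oxygen factors, and apply Duhamel's formula with $Q_s$ on $[0,t]$. By Eq. (1), the martingale is $\lesssim\|\psi\|_2$. So is the initial term, by the same argument for the stationary oxygen process. By Eq. (3), the drift is a sum of monomials of total weight $\lesssim e^{-\gamma(t-s)}\|\psi\|$. Equation (10) bounds its integral by $\alpha_1\|\psi\|$. ∎

Until we remove the stopping in Sec. III E, estimates are understood on the event $t<\mathfrak t$. We consider windows $t_0\le t\le t_0+hT$ with $T$ fixed, and put

$$v=P_{D\tau}Y,\qquad I_t[F]=\int_{t_0}^t(P_{D(t-s)}F)(\zeta_s)\,ds .$$

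By Lemma 3, $v\lesssim\epsilon B$ and $v_x-v_0\lesssim\epsilon B|x|/\sqrt{h\tau}$.

### C. Reduction of the nonlinear terms

Let $U_t$ apply $e^{t\mathcal A}$ to every factor, and let $\mathcal N$ apply $N$ to one factor at a time. Starting from a tensor $c_1$, we form the chain

$$b_i=\int_0^{t_i}U_tc_i\,dt,\qquad c_{i+1}=\mathcal Nb_i,\qquad i=1,\dots,5,\tag{11}$$

with $\tau\le t_i\le\tau^C$ for now. We require $c_1$ to be *separated*. This means that its CO factors sit at distinct sites, and that the supports of its O factors are $\ln^4h$ apart. We establish four properties of such chains and then apply them three times.

**Size.** For a tensor of degree $n$, let

$$\|b\|_*=\sum_S\epsilon^{n-|S|}\|\nabla_Sb\|,$$

where $\nabla_S$ takes one lattice difference in each anchor of the subset $S$, summed over directions. In each anchor, insert the identity

$$1=\epsilon^2(\epsilon^2-\Delta)^{-1}+(\epsilon^2-\Delta)^{-1}\nabla^*\nabla.$$

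The kernels $\epsilon(\epsilon^2-\Delta)^{-1}$ and $(\epsilon^2-\Delta)^{-1}\nabla^*$ have $\ell^1$ norm $\lesssim\epsilon^{-1}$ and $\ell^2$ norm $\lesssim1$. Lemmas 1 and 3 and Hölder's inequality give

$$[b]\lesssim B^n\|b\|_*,\qquad[\mathcal Nb]\lesssim B^n\epsilon^{-1}\|b\|_*,\qquad[U_tb]\lesssim(\epsilon B)^n\|b\|\quad(t\ge\tau).\tag{12}$$

For the middle bound, the factor on which $N$ acts is estimated in sup norm. We also have

$$\|U_t\mathcal Nb\|_*\lesssim\epsilon^{-1}(\Lambda_t+\epsilon)^2\|b\|_* .\tag{13}$$

Indeed, a difference in a newly created CO anchor costs $\Lambda_t$, by Eq. (8). A difference in the new O anchor equals a joint difference of all new anchors, minus shifted differences of the new CO anchors. The joint difference passes to the parent anchor in $b$. At least one CO factor is created, and none receives more than two differences. Differences in the other anchors commute with $U_t\mathcal N$. This proves Eq. (13).

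Integrating over $t$ shows that each step of the chain gains a factor $\epsilon\tau^C$ in $\|\cdot\|_*$.

**Overlap.** Let $\operatorname{ov}(b)$ be the total norm of the terms in which two factors have supports within distance $\ln^2h$. Expand every evolution in $b_i$ into resting and moving parts. Each term then has a forest of ancestors.

Each branching creates at most one O factor. Hence two final factors either are resting descendants of different initial O factors, or have a moving edge in the ancestry of just one of them. In the first case they remain apart. In the second case, overlap confines the displacement along that edge to $\lesssim1$ values, which costs $\Lambda_t^2$ by Eq. (8). Since $\int\Lambda_t^2dt\lesssim\epsilon^2$,

$$\|b_i\|\lesssim\tau^C\|c_1\|,\qquad\operatorname{ov}(b_i)\lesssim\epsilon^2\tau^C\|c_1\| .\tag{14}$$

**Inversion of the generator.** Write the generator of $U_t$ as $h\Delta+\mathcal K$, where $\Delta$ acts on CO anchors and $\|\mathcal K\|\lesssim1$. Put

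$$g_i=(1-h\Delta)b_i=b_i+\mathcal Kb_i+c_i-U_{t_i}c_i,\qquad\Psi_i=(1-h\mathcal S)^{-1}[g_i].$$

By Eqs. (8) and (14), the terms of $g_i$ with coinciding CO anchors have norm $\lesssim\epsilon^2\tau^C\|c_1\|$. On the others we apply Lemma 2, integrated against $e^{-t}dt$. This gives $\Psi_i=[b_i+e_i']$ with a small error tensor $e_i'$. Therefore

$$h\mathcal S\Psi_i=\Psi_i-[g_i]=[h\Delta b_i+e_i'].$$

The operator $\mathcal R$ obeys the product rule except on overlapping terms. Consequently

$$[c_i]=-\mathcal L_c\Psi_i+[U_{t_i}c_i]+[\mathcal Nb_i]+[e_i],\qquad\|e_i\|+\|e_i'\|\lesssim\epsilon^2\tau^C\|c_1\| .\tag{15}$$

**Time integrals.** In each application below, $\|c_1\|\lesssim1$ and

$$\|b_i\|_*\lesssim\epsilon^{\max(i,2)}\tau^C .\tag{16}$$

The final remainder $[\mathcal Nb_5]$ is then $\lesssim\epsilon^4\tau^C$.

Each chain also carries an overall average $P_\delta$. Since every step commutes with translations, $\Psi=\sum_i\Psi_i$ equals $P_{\delta/2}\tilde\Psi$, where $\tilde\Psi$ is built from tensors with the same bounds. By Eq. (12), $\tilde\Psi\lesssim\epsilon^2\tau^C$.

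Now sum, over all events, the square root of the maximal rate times the $L^n$ norm of the jump of $\tilde\Psi$.

* Changes of one factor by steps (i)–(iii) contribute $\lesssim B^C\epsilon^{-1}\|b_i\|_*$.
* A change of one factor by a hop produces a lattice difference. These changes contribute $\lesssim\sqrt hB^C\|b_i\|_*$.
* All other changes contribute $\lesssim\sqrt h(\operatorname{ov}(b_i)+\|e_i'\|)$.

The total is $\lesssim\epsilon\tau^C$. Each jump of $\Psi$ is $\lesssim\epsilon^2\tau^C$, because of the average $P_{\delta/2}$. For any time-dependent kernel $g_r$, Dynkin's formula and the inequalities of Young and Burkholder now give

$$\int_{t_0}^t(g_{t-s}*\mathcal L\Psi)(\zeta_s)\,ds\lesssim\epsilon^2\tau^C\Big(\sup_r\|g_r\|_1+\int\|\partial_rg_r\|_1dr\Big)+\epsilon\tau^C\Big(\int\|P_{\delta/2}g_r\|_2^2dr\Big)^{1/2}.\tag{17}$$

In particular, $I_t[\mathcal L\Psi]\lesssim\epsilon^2\tau^C$.

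**First application: fast modes.** Take $c_1=P_\delta N\psi$ with $\|\psi\|\le1$. Equation (16) follows from Eq. (13) and $\|P_\delta\psi\|_*\lesssim\epsilon B$. All terms have degree at least two, so

$$P_\delta(N+\mathcal L')\psi=-\mathcal L\Psi+O(\epsilon^2\tau^C),$$

with $\Psi$ linear in $\psi$. By linearity, the proof of Eq. (17) also covers the time-dependent observable

$$\psi_r=e^{r\mathcal A}\psi-\mu'(\psi)P_{Dr}Y,$$

for local $\psi$. Lemma 1 and $\mu'(\mathcal A\psi)=0$ give $\|\psi_r\|\lesssim(1+r)^{-1}$ and $\|\partial_r\psi_r\|\lesssim h\Lambda_r^2$. Hence

$$\int_{t_0}^t\big(P_\delta(N+\mathcal L')\psi_{t-s}\big)(\zeta_s)\,ds\lesssim\epsilon^2\tau^C .\tag{18}$$

**Second application: the slow mode.** Take $c_1=P_\delta N_2Y$, and add $P_\delta N_3Y$ to $c_2$. Use the longer time $t_1=h^{2/3}$, and $t_i=\tau$ afterwards.

Since $\varrho(Y)=0$, Eq. (7) gives $\|U_tc_1\|\lesssim(1+t)^{-1}$. For $t\ge\ln^2h$, write $U_t=U_{t/2}U_{t/2}$. The inner operator supplies this decay, and the outer one makes every factor move. Thus $\|b_1\|\lesssim1$, and Eqs. (14)–(16) remain valid. The same splitting gives

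$$[U_{t_1}c_1]\lesssim\epsilon^2B^2h^{-2/3}=\epsilon^3B^2h^{-1/6}.$$

Terms of $[U_\tau c_i]$ of degree four or more are $\lesssim\epsilon^4\tau^C$.

It remains to treat the cubic part of $[U_\tau c_2]$. By Lemmas 1 and 3, each evolved factor $e^{\tau\mathcal A}\psi$ can be replaced by $\mu'(\psi)v$ at its anchor, with error $O(\epsilon B/\tau)$.

Consider the contribution of time $t$ in $b_1$. Moving the two factors created by $N_2$ to their parent's anchor has relative cost $\lesssim\epsilon$. They then carry the weight $\varrho(\text{parent})$. Equation (7) and $\varrho(Y)=0$ supply a second factor $(1+t)^{-1}$, so this contribution has weight $\lesssim(1+t)^{-2}$. Moving all anchors to the origin therefore costs

$$(\epsilon B)^3\int_0^\infty(1+t)^{-2}\sqrt{(1+t)/\tau}\,dt\lesssim\epsilon^3B^3\tau^{-1/2}.$$

The resulting coefficient of $v^3$ is the coefficient of $s^3$ in $\langle c_2\rangle_s$. To find it, apply Eq. (6) to $b=P_\delta Y+b_1$, for which

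$$\mathcal L_c^\otimes b=\mathcal AP_\delta Y+U_{t_1}c_1+c_2,\qquad\langle b^\flat\rangle_s=D+O(s).\tag{19}$$

The coefficient is $Df'''/6+O(1/t_1)=-\lambda+O(1/t_1)$. We conclude that

$$P_\delta(N+\mathcal L')Y=-\mathcal L\Psi-\lambda v^3+[e]+O(\epsilon^3\tau^{-1/3}),\qquad [e]=\sum_i[e_i]+\mathcal L'(P_\delta Y+\Psi).\tag{20}$$

The tensor $e$ has norm $\lesssim\epsilon^2\tau^{C_0}$ for some fixed $C_0$, and range $\lesssim h^{5/6}$.

**Third application: the tensor $e$.** Multiply together O factors whose supports are closer than $\ln^4h$, and recenter them. Express $\xi_x^2$ as an affine function of $\xi_x$. Then $e$ becomes a constant plus a separated tensor.

By decay of correlations, both $\mu$ and $\mu'$ vanish on the terms of degree two or more. So the constant is $j_h=\mu([e])$, and the linear part has total response $m_h=\mu'([e])$.

Run the chain (11) on the separated tensor, with all $t_i=\tau'=\tau^{C_0+1}$. Equation (16) holds because $\|b_1\|_*\lesssim\|b_1\|$. The new errors in Eq. (15), the detuning terms, and all terminal terms of degree at least two are $\lesssim\epsilon^4\tau^C$.

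By Eq. (7), the linear terminal term is a combination of translates of $v$ with total weight $m_h$, up to $O(\epsilon^3B/\tau)$. Inside $I_t$, moving these translates to the origin costs

$$\epsilon^3\tau^Ch^{5/6}\int_0^{hT}\|\nabla P_{Ds}\|_1ds\lesssim\epsilon\tau^Ch^{-1/6}.$$

Together with Eqs. (17) and (20), this proves

$$I_t[P_\delta(N+\mathcal L')Y]=I_t[-\lambda v^3+m_hv+j_h]+O(\epsilon\tau^{-1/3}).\tag{21}$$

### D. Location of the critical window

In Eq. (20), neither $\Psi$ nor the $e_i$ depend on the detuning. Hence $(j_h,m_h)$ is an affine function of $(p,d)$, and its value at the cusp is $\lesssim\epsilon^2\tau^C$.

We compute its linear part. Apart from overlaps and the $e_i'$, only $b=P_\delta Y+b_1$ contributes, since $\mathcal L'$ leaves at least two centered factors in every later $b_i$. Differentiate Eq. (6) for this $b$, with $\partial$ denoting $\partial_p$ or $\partial_d$. By Eq. (19), the variation of $\langle\cdot\rangle_s$ on the left contributes only $O(1/t_1)$ through first order in $s$. Thus

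$$\partial j_h=D\,\partial f+O(\epsilon),\qquad\partial m_h=D\,\partial f'+A_h\,\partial f+O(\epsilon),$$

where $A_h=\partial_s\langle b^\flat\rangle_s|_{s=0}\lesssim1$. By (C2), this matrix has an inverse of norm $\lesssim1$. We define $(p_h,d_h)$ by

$$j_h=\epsilon^3j,\qquad m_h=\epsilon^2(m+3\lambda C_{\tau/h}).\tag{22}$$

The detuning is $\lesssim\epsilon^2\tau^C$, as assumed. All tensors have range much smaller than $L$, so the same choice serves for every $\ell$.

### E. Passage to the limit

Let $M_s(\psi)$ be the martingale part of $\psi(\zeta_s)$. With $r=t-t_0$, put

$$W_t=P_{Dr}v(\zeta_{t_0})+I_t[-\lambda v^3+m_hv+j_h],\qquad Z_t=\int_{t_0}^tdM_s(P_{D(t-s+\tau)}Y).$$

Duhamel's formula for $\mathcal A$, together with Eqs. (7), (18) and (21), gives

$$P_\delta\psi(\zeta_t)=\mu'(\psi)W_t+\int_{t_0}^tdM_s(e^{(t-s)\mathcal A}P_\delta\psi)+O(E_r),\qquad E_r=\epsilon\tau^{-1/3}+\frac{\epsilon B\tau}{\tau+r}.\tag{23}$$

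The bracket of $M(\psi)$ grows at rate $\lesssim\|\psi\|_2^2+h\|\nabla\psi^{\rm CO}\|_2^2$, where $\psi^{\rm CO}$ is the CO part. By Lemma 1, the martingale in Eq. (23) is $\lesssim\epsilon\sqrt B$, and $Z_t\lesssim\epsilon$.

Take $\psi=Y$ and apply $P_{D\tau-\delta}$. The martingale then differs from $Z_t$ by $O(\epsilon\tau^{-1/2})$, so

$$v(\zeta_t)=W_t+Z_t+O(E_r).\tag{24}$$

*Removal of the stopping.* The maximum principle shows that $y=\max_x|W|$ satisfies

$$y'\le-cy^3+C\big(\max_x|v-W|^3+|m_h|^{3/2}+|j_h|\big).$$

By Eq. (24), the last term has time integral $\lesssim\epsilon$. For $t>h$, take $t_0=t-h$. The cubic damping gives $W_t\lesssim\epsilon$ whatever the initial value. For $t\le h$, take $t_0=0$, where the initial terms are bounded by their $\ell^2$ norms.

In both cases Eq. (23) gives $P_\delta\xi\lesssim\epsilon\sqrt B$, well below the threshold $\epsilon B$. Apply this on a time grid of mesh $h^{-10}$. With overwhelming probability each grid interval contains at most $\ln h$ events, and each event changes $P_\delta\xi$ by $\lesssim\epsilon^2B$. Hence $\mathfrak t$ exceeds any fixed power of $h$, except with probability smaller than every power. All fields are polynomially bounded, so this exception does not affect moments.

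*The noise.* We follow the iterated-integral method of Mourrat and Weber [6]. The bracket of $M(g*P_{D\tau}Y)$ grows at rate at most $C\|g\|_2^2$, uniformly in $h$, and hopping contributes at most $C\tau^{-1}\|g\|_2^2$.

Up to a relative error $O(\epsilon)$, the other steps contribute $\sum_x(P_{D\tau}g)^2(x)\,\Gamma_x$, where $\Gamma$ is local and $\mu(\Gamma)=\sigma^2$. The function $\Gamma-\sigma^2$ is a sum of monomials and a centered O factor. Lemma 3 therefore replaces $\Gamma$ by $\sigma^2$ in the time-integrated brackets, with an error that is a negative power of $h$.

Rescale space and time by $h$, and multiply fields by $\sqrt h$. Call the rescaled noise term $Z_1$, and put

$$Z_2=Z_1^2-C_{\tau/h},\qquad Z_3=Z_1^3-3C_{\tau/h}Z_1 .$$

At a fixed point, $Z_1$ is the terminal value of a martingale with jumps $O(\epsilon)$. Up to a negative power of $h$, its bracket is $C_{\tau/h}$ plus a convergent deterministic function bounded by $C(1+|\ln T|)$. By Itô's formula, the Hermite polynomials of $Z_1$ with this variance equal $n!$ times the iterated integrals $J_n$, for $n\le3$, with the same accuracy.

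Applying the inequalities of Burkholder and Minkowski $n$ times gives, for every moment $n'$ and some $c>0$,

$$\Big\|\int gJ_n\Big\|_{L^{n'}}^2\le C\iint|g(x)g(y)|\,\big(1+\big|\ln|x-y|\big|\big)^n\,dx\,dy+Ch^{-c}\|g\|_1^2 .$$

For the difference between $J_n$ and its version with noise mollified by $e^{rD\Delta}$, one logarithm is replaced by $(r/|x-y|^2)^{c'}$, with $c'>0$ arbitrarily small.

Fix a small $\alpha>0$, and take Littlewood–Paley kernels for $g$. Besov embedding bounds all moments of $Z_n$ in $L^8([0,T];\mathcal C^{-\alpha})$. It also makes the mollification error vanish as $h\to\infty$ and then $r\to0$. For fixed $r$, the martingale central limit theorem applies.

Hence $(Z_1,Z_2,Z_3)$ converges in law to the Gaussian stochastic convolution for Eq. (5) and its Wick powers. The convergence is joint with that of the variables $\int gZ_1(T)$. Since the limiting brackets are deterministic, the limit is independent of the state at $t_0$.

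*The nonlinear equation.* Let $w$ be the rescaled $W$, with the lattice heat kernel replaced by the continuum one. By the local limit theorem, the change is absorbed in $E_r$. Equations (22) and (24) give

$$\partial_Tw=D\Delta w-\lambda(w^3+3Z_1w^2+3Z_2w+Z_3)+m(w+Z_1)+j+\mathrm{err},\tag{25}$$

where $\mathrm{err}\to0$ in $L^8_TL^\infty_x$, with all moments.

This is the Da Prato–Debussche equation for Eq. (5). Its contraction argument [10; 11, Sec. 3], with Hölder's inequality in time, shows that $w$ depends continuously on the $Z_n$, on the error, and on $w(0)\in\mathcal C^{-2\alpha}$. Continuity extends to any finite time because the limiting solution is global.

For $t_0=0$ we have $w(0)\to0$. Testing Eq. (23) against a smooth $g$ and using Eq. (7) gives

$$X_{t_0+hT}(\psi,g)-\mu'(\psi)\int g\,(w+Z_1)(T)\to0$$

in every moment, for $T>0$. This proves (a).

For (b), multiply Eq. (25) by $w$ and integrate. As in Ref. [11], use

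$$\Big|\int Z_nF\Big|\le C\|Z_n\|_{\mathcal C^{-\alpha}}\big(\|F\|_1^{1-\alpha}\|\nabla F\|_1^\alpha+\|F\|_1\big),\qquad F=w^{4-n}.$$

Young's inequality gives

$$\frac d{dT}\|w\|_2^2+c\big(\|\nabla w\|_2^2+\|w\|_4^4\big)\le C\Big(1+\sum_n\|Z_n\|_{\mathcal C^{-\alpha}}+\|\mathrm{err}\|_\infty\Big)^8 .$$

All moments of $\|w(1)\|_2$ are therefore bounded independently of $w(0)$. This gives uniform moment bounds for $X_{t_h}$.

Now take $t_0=t_h-hT$ with $T>2$. At some deterministic rescaled time in $[1,2]$, the norms $\|w\|_{H^1}$ and $\|Z_1\|_{\mathcal C^{-\alpha}}$ have bounded means. The rescaled $v$ is thus tight in $\mathcal C^{-2\alpha}$ at that time, and we restart the argument there.

Every subsequential limit at time $t_h$ is then a solution of Eq. (5) that has run for a time at least $T-2$. Its law is within $Ce^{-cT}$ of $\nu_\ell$ [11]. Since $T$ is arbitrary, (b) follows. ∎

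## IV. CROSSOVER BEHAVIOR

The quantities measured in Ref. [2] are $\chi_L=L^2\operatorname{Var}\theta_{\rm CO}$ and $R_L=\chi_{2L}/\chi_L$. With $\theta_{\rm CO}=L^{-2}\sum_x\eta_x$, part (b) gives

$$\frac{\chi_L}h\to\mathcal X(\ell):=\ell^{-2}\operatorname{Var}_{\nu_\ell}\!\int\phi,\qquad R_L\to\frac{\mathcal X(2\ell)}{\mathcal X(\ell)},\qquad\ell=\frac Lh .\tag{26}$$

The collapse in $L/h$ is therefore asymptotically exact, and it extends to the whole distribution of the coverage. The oxygen coverage obeys the same law with $\mathcal X$ multiplied by $\theta'(u_c)^2$. By Sec. III D, a change of $m$ of order one moves $(p,d)$ by order $1/h$, which is the width of the critical window.

*First*, consider small $\ell$ with $j=0$. We separate the zero mode, as in Ref. [14]. Write $\phi=y+\tilde\phi$, where $\tilde\phi$ has spatial mean zero. Under the Gaussian reference measure, the mollified $\tilde\phi$ has variance $C_r+(\sigma^2/4\pi D)\ln\ell+\text{const}+o(1)$. Wick ordering with this variance replaces $m$ by

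$$m_\ell=m+\frac{3\lambda\sigma^2}{4\pi D}\ln\frac1\ell+\text{const}.$$

Put $s=y\,\ell^{1/2}(\lambda/2\sigma^2)^{1/4}$ and $\rho=\ell m_\ell(2/\lambda\sigma^2)^{1/2}$. The weight of $s$ is $e^{-s^4+\rho s^2}\,\mathbb E\,e^{-V}$, where, after rescaling to the unit torus,

$$V=\frac{\ell^2}{\sigma^2}\int\Big[\frac\lambda2\big(6y^2{:}\tilde\phi^2{:}+4y{:}\tilde\phi^3{:}+{:}\tilde\phi^4{:}\big)-m_\ell{:}\tilde\phi^2{:}\Big].$$

For bounded $\rho$, this variable has mean zero and $L^n$ norms of order $\ell(1+s^2)$. Since $6y^2\tilde\phi^2+4y\tilde\phi^3+\tilde\phi^4\ge c(y^2\tilde\phi^2+\tilde\phi^4)$, Nelson's estimate [15] controls $e^{-V}$ against the quartic weight, uniformly for $\ell\le1$. So $V$ contributes only at order $\ell^2$, and

$$\mathcal X(\ell)=\ell\sqrt{\frac{2\sigma^2}\lambda}\,\big[\mathcal M(\rho)+O(\ell^2)\big],\qquad\mathcal M(\rho)=\frac{\int s^2e^{-s^4+\rho s^2}ds}{\int e^{-s^4+\rho s^2}ds}.\tag{27}$$

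This is the MF scaling form $\chi_L\propto L$ assumed in Ref. [2], now with its amplitude and scaling function.

Here $\mathcal M(0)=\Gamma(3/4)/\Gamma(1/4)$ and $\mathcal M'(0)=\tfrac14-\mathcal M(0)^2$. At fixed $m$, the effective exponent is consequently

$$\log_2\frac{\mathcal X(2\ell)}{\mathcal X(\ell)}=1+\frac{\mathcal M'(0)}{\mathcal M(0)\ln2}\,\frac{3\sqrt{2\lambda\sigma^2}}{4\pi D}\;\ell\ln\frac1\ell+O(\ell).\tag{28}$$

It rises above the MF value 1, with an infinite initial slope in $L/h$.

*Second*, consider large $\ell$. Equation (26) reduces this regime to the equilibrium $\Phi^4_2$ theory, which has a symmetry-breaking transition at finite $m$ [16]. The exponent $7/4$ at the far end of the crossover is then a property of that equilibrium critical point. We do not derive it here.

## V. CONCLUSIONS

We have derived the $L/h$ crossover from the microscopic rules of a CO oxidation model. Spatial correlations of immobile oxygen and the lack of detailed balance enter the limit only through three constants, $D$, $\lambda$ and $\sigma$, and through the location of the critical window. That window lies within $h^{-1+\varkappa}$ of the hybrid cusp for any $\varkappa>0$. This agrees with the $1/h$ shift assumed in Ref. [2], although our bounds do not resolve logarithmic corrections to it.

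The steady-state result covers all times between the critical relaxation time and any power of $h$, for the stated initial law. It does not address the exact invariant measure at fixed $h$. Two steps would extend the theorem to the simulated model itself. One is to check (C1)–(C3) at $k=1$, which involves only the hybrid model. The other is to let oxygen block CO hops, which requires control of diffusion among fluctuating obstacles.
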